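\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}\newcommand{\A}{\mathbb A}\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathrm N}\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator*{\Res}{Res}

\title{The error term in the count of ideals whose norm\\ is a value of a binary cubic form}
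\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_3(n)$ be the number of ideals of norm $n$ in a cyclic cubic field $\K$, and let
$F$ be an integral binary cubic form. For $F$ irreducible over $\K$, Lartaux evaluated
the sum of $r_3(F(x))$ over a convex region of size $X$ with an error
$O(X^2(\log X)^{-0.0034})$. We obtain the error $O(X^{13/7+\eps})$, and
$O(X^{7/4+\eps})$ for a smooth weight. The form need only be irreducible over $\Q$,
the dependence on $F$ and $\K$ is polynomial, and the formula remains asymptotic in
squares of side $X^{8/9+\eps}$.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Throughout, $\K$ is a cyclic cubic field of conductor $f$, and $\chi$ is one of the two
primitive cubic characters modulo $f$ attached to it. The ring of integers of $\K$ has
\[ r_3(n):=(1*\chi*\chi^2)(n) \]
ideals of norm $n$. We set $r_3(-n)=r_3(n)$ and $r_3(0)=0$. Given a cubic form
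$F\in\Z[x_1,x_2]$ of height $\|F\|$, a convex set $\mathcal R\subset[-\sigma,\sigma]^2$
and $\xi>0$, we study
\[ Q(F,\xi,\mathcal R):=\sum_{x\in\Z^2\cap\,\xi\mathcal R}r_3(F(x)). \]
Let $\varrho_F^+(n)$ count the zeros of $F$ in $(\Z/n\Z)^2$. For $p\nmid f$ put
\[ K_p(F):=\Big(1-\frac{\chi(p)}p\Big)\Big(1-\frac{\chi^2(p)}p\Big)
\sum_{v\ge0}(\chi*\chi^2)(p^v)\frac{\varrho_F^+(p^v)}{p^{2v}}. \]
Let $K_f(F)$ be three times the density of those $x\in\Z^2$ for which the largest
divisor of $F(x)$ prime to $f$ lies in $\ker\chi$, and let
$K(F):=K_f(F)\prod_{p\nmid f}K_p(F)$.

Suppose that $F$ is irreducible over $\K$, that $\mathcal R$ is open with $C^1$
boundary, that $|F|\le\vartheta^3$ on $\mathcal R$, and that
$\xi^{-1/2}\le\sigma,\vartheta\le\xi^{3/2}$. Lartaux \cite[Th\'eor\`eme 1.1]{L} proved
\begin{equation}\label{lartaux}
Q(F,\xi,\mathcal R)=K(F)L(1,\chi)L(1,\chi^2)\vol(\mathcal R)\xi^2
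+O\Big(\frac{\|F\|^\eps(\sigma^2+\vartheta^2)\xi^2}{(\log\xi)^{0.0034}}\Big).
\end{equation}
We know of no later improvement in the literature.

\begin{theorem}\label{sharp}
Let $F$ be irreducible over $\Q$. There is a polynomial $P_F$ of degree at most $2$ with
the following property. If $X\ge1$, $1\le H\le3X$ and $\mathcal B\subset[-X,X]^2$ is a
convex set of diameter at most $H$, then
\[ \sum_{x\in\Z^2\cap\mathcal B}r_3(F(x))=\int_{\mathcal B}P_F(\log|F(x)|)\,dx
+O\big(H^{5/7}X^{8/7+\eps}\big). \]
If $F$ is irreducible over $\K$, then $P_F$ is the constant $K(F)L(1,\chi)L(1,\chi^2)$,
so that for $\sigma\xi\ge1$
\[ Q(F,\xi,\mathcal R)=K(F)L(1,\chi)L(1,\chi^2)\vol(\mathcal R)\xi^2
+O\big((\sigma\xi)^{13/7+\eps}\big). \]
The implied constants are at most $C(f\|F\|)^C$, where $C$ depends only on $\eps$.
\end{theorem}

This is deduced from a smooth version. For $1\le Y\le X$ and $M\ge1$, let
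$\mathcal W(X,Y,M)$ be the class of smooth functions $w$ on $\R^2$ that are supported in
$[-X,X]^2$ and in a union of $M$ discs of radius $Y$, and whose derivatives of each order
$j\ge0$ are $O_j(Y^{-j})$.

\begin{theorem}\label{smooth}
Let $F$ be irreducible over $\Q$ and $w\in\mathcal W(X,Y,M)$. Then
\[ \sum_{x\in\Z^2}r_3(F(x))w(x)=\int_{\R^2}w(x)P_F(\log|F(x)|)\,dx
+O\big(M^{1/2}X^{2+\eps}Y^{-1/4}\big), \]
with the same dependence on $f$ and $F$. In particular, if $w(x)=w_0(x/X)$ for a fixed
$w_0\in C_c^\infty(\R^2)$, the error is $O(X^{7/4+\eps})$.
\end{theorem}

\begin{remark}\label{unif}
Theorem \ref{sharp} contains \eqref{lartaux}, including its uniformity in $F$. We check in
\S\ref{end} that, for fixed $\K$, the error in \eqref{lartaux} may be replaced by
$O(\|F\|^\eps(\sigma\xi)^{2-\delta})$ with $\delta=\delta(\eps)>0$.
\end{remark}

Lartaux follows la Bret\`eche and Tenenbaum \cite{BT}. Lattice point counts going back to
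Greaves \cite{G} and Daniel \cite{D} cover every factorisation $F(x)=d_0d_1d_2$ except
those with all $d_j$ close to $X$. These he bounds with a twisted Hooley function,
which can only save a power of $\log X$.

We regard $F(x)$ as the norm of a point on a plane in a cubic field, and detect the plane
by the delta symbol of Duke, Friedlander and Iwaniec \cite{DFI}. Leung and Pandey
\cite{LP} used this starting point to obtain a power saving for the divisor function along
$x_1^4+x_2^4$. They continue with Poisson summation and cancellation in the sum over the
moduli. We instead expand in Hecke characters. Only characters trivial on the rational
integers occur, and we are led to a third moment of $L$-functions in this thin family.
The functional equation shortens the three Dirichlet polynomials just enough for an
elementary mean value theorem to apply, one modulus at a time. The use of vector products
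to treat congruences $n'\equiv tn$ comes from Heath-Brown \cite{HB}.

We do not prove that either exponent is optimal. The exponent $7/4$ is the one that the
Lindel\"of hypothesis gives when the characters are summed in absolute value, and we
reach it unconditionally. To go lower by this route one needs cancellation between the
characters, which we have not obtained.

\section{Preliminaries}

\subsection{The field attached to $F$}\label{field}

Let $a=F(1,0)$, let $\omega/a$ be a root of $F(t,1)$, and let $E=\Q(\omega)$, with ring of
integers $\cO$. Then $\omega\in\cO$, and
\[ \nu_x:=ax_1-\omega x_2\qquad\text{satisfies}\qquad N_{E/\Q}(\nu_x)=a^2F(x). \]
Every $y\in E$ is uniquely $\nu_x+k\omega^2$, and we write $k=k(y)$. Put
\[ \Gamma=\Z a+\Z\omega+\Z\omega^2,\qquad I=[\cO:\Gamma],\qquad D=fI, \]
and note that $a\mid I$. On $E_\infty=E\otimes\R=\prod_{v\mid\infty}E_v$ we write
$n_v=[E_v:\R]$, $|y|=\max|y_v|$ and $\N y=\prod|y_v|^{n_v}$. The measure $dy$ gives $\cO$
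covolume $1$, so $dy=I\,dx\,dk$.

\emph{All implied constants are of the form $C(f\|F\|)^C$}, where $C$ depends only on
$\eps$ and on orders of differentiation or decay. Thus $I\ll1$,
$\operatorname{disc}E\ll1$ and $|y|\asymp|x|+|k|$. The number $\eps>0$ is arbitrarily
small. The symbol $\lesssim$ hides a further factor $X^{O(\eps)}$, or
$(X\N\fe)^{O(\eps)}$ when an ideal $\fe$ has been fixed.

We use freely the divisor bound and the estimate
$\sum_{\fd\mid R^\infty}\N\fd^{-\eps}\ll R^\eps$. Also, by H\"older's inequality, the
integral of $|P|^{-1/4}$ over $[-1,1]$ or $\Z_p$ is bounded uniformly for monic cubic
polynomials $P$. Two consequences will be needed.
\begin{itemize}
\item The integral of $|\log|F||^j$ over $\mathcal B\subset[-X,X]^2$ is
$\lesssim\vol(\mathcal B)+1$.
\item Over $\R$ or $\Q_p$, the function $x\mapsto|N_{E/\Q}(\nu_x+k\omega^2)|^{-1/8}$ is
locally bounded in $L^2$, uniformly in $k$. This gives the continuity in $k$ of the
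integrals over $x$ met below.
\end{itemize}
Finally, fix a smooth $V$, supported in $[1/2,2]$, with $0\le V\le1$ and
$\sum_{j\in\Z}V(t/2^j)=1$ for $t>0$.

\subsection{Hecke characters}

We use the formalism of Tate \cite{T}. Let $\A^\times$ be the idele group of $E$, let
$\|y\|$ be the module and $(y)$ the ideal of an idele, and let $\A^1=\{\|y\|=1\}$. The
measure $d^\times y$ is $dy/\N y$ at infinity and gives $\widehat\cO^\times$ volume $1$.
The compact group $\A^1/E^\times$ then has volume $\kappa=\Res_{s=1}\zeta_E(s)$, and
$\kappa\gg1$ by the class number formula.

A \emph{character} is a unitary character $\psi$ of $\A^\times/E^\times$. The dual measure
$d\psi$ equals $dt/2\pi\kappa$ on each line $\{\psi\|\cdot\|^{it}\}$. We put $\psi(\fa)=0$
if $\fa$ is not prime to the conductor. Define a linear form $\tau=\tau_\psi$ on
$E_\infty$ by $\psi_\infty(e^u)=e^{i\tau(u)}$, and let $\tau_v$ be its restriction to
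$E_v$. For a function $\rho$ on $E_\infty^\times$ put
$\widehat\rho(\psi)=\int\rho\,\psi_\infty\,d^\times y$. The norm $\|\rho\|_2$ refers to
$d^\times y$.

The next lemma is the classical reflection method; see \cite[\S9.6]{IK}.

\begin{lemma}\label{reflect}
Let $\cC,\Delta\ge1$, $Z\ge1/2$ and $\ell=\min(2Z,\cC\Delta/Z)$. There are coefficients
$|c_u(\fa)|\le1$ with the following property. If a character $\eta$ of conductor
$\mathfrak f$ is non-trivial on $\A^1$ and
$\N\mathfrak f\prod_v(1+|\tau_v|)^{n_v}\le\cC$, then for every $J\ge1$
\[ \sum_\fa\eta(\fa)V\Big(\frac{\N\fa}Z\Big)\ll_J Z^{1/2}\int_\R
\Big|\sum_{\N\fa\le\ell}\frac{c_u(\fa)\eta(\fa)}{\N\fa^{1/2}}\Big|\frac{du}{1+u^2}
+\cC^{3/2}\Delta^{1-J}. \]
\end{lemma}

\begin{proof}
If $\ell=2Z$, take $c_u(\fa)=(\N\fa/2Z)^{1/2}V(\N\fa/Z)$. Otherwise write the sum as
$\frac1{2\pi i}\int\widetilde V(s)Z^sL(s,\eta)\,ds$, where $\widetilde V$ is the Mellin
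transform, and move to $\Re s=-J$. The function $L(s,\eta)$ is entire and equals
$G(s)L(1-s,\bar\eta)$. Here $G$ is holomorphic in $\Re s<1$, and Stirling's formula gives
\[ G(s)\ll_J\big(\cC(1+|s|)^3\big)^{1/2-\Re s}\qquad(-J\le\Re s\le1/2). \]
The terms of $L(1-s,\bar\eta)$ with $\N\fa>\ell$ contribute
$\ll Z^{-J}\cC^{J+1/2}\ell^{1-J}\ll\cC^{3/2}\Delta^{1-J}$. For the others move back to
$\Re s=1/2$ and conjugate. This gives the claim with $c_u(\fa)=\N\fa^{-iu}$.
\end{proof}

\subsection{Mean values for characters trivial on the rational integers}

\begin{lemma}\label{wedge}
Let $m\ge1$ be an integer, $A\ge1$, $0<B\le A$ and $U>0$. The number of
$(n,b)\in\Z^3\times\Z^3$ with
\[ |n|\le A,\qquad|b|\le B,\qquad0<|n\wedge b|\le U,\qquad m\mid n\wedge b \]
is $\ll A^{1+\eps}B(U/m)^2$.
\end{lemma}

\begin{proof}
First, there are $\ll(B_0Z)^{2+\eps}$ pairs of orthogonal non-zero integer vectors
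$b_0,z$ with $|b_0|\le B_0$ and $|z|\le Z$. Indeed, we may suppose $B_0,Z\ge1$, and the
three products of corresponding coordinates have sum zero. According as none, one or all
of them vanish, the divisor bound gives $\ll(B_0Z)^{2+\eps}$,
$\ll(B_0+Z)(B_0Z)^{1+\eps}$ or $\ll B_0^2Z+B_0Z^2$ pairs.

We may assume $U\le A^2$. Write $b=tb_0$ with $b_0$ primitive and $t\ge1$. Then
$n\wedge b_0=mz/(m,t)$, where $z$ is an integer vector orthogonal to $b_0$ and
$0<|z|\le U/m$. Given $b_0$ and $z$, there are at most $B/|b_0|$ values of $t$. For each
of them $n$ is determined modulo $\Z b_0$, so takes $\ll A/|b_0|$ values. The count is
thus $\ll AB\sum_{b_0,z}|b_0|^{-2}$, and we sum over dyadic ranges of $|b_0|$.
\end{proof}

For an integral ideal $\fm$ write $\cO/\fm\simeq\bigoplus_{i=1}^3\Z/m_i\Z$ with
$m_1\mid m_2\mid m_3$. Then
\[ \N\fm=m_1m_2m_3,\qquad\fm\subset m_1\cO,\qquad\fm\cap\Z=m_3\Z. \]
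Let $\Psi(\fm)$ be the group of characters that are trivial on $\widehat\Z^\times$ and
have conductor dividing $\fm$. A \emph{polynomial of length $\ell$} means
\[ P(\psi)=\sum_{\N\fa\le\ell,\ (\fa,\fm)=1}c(\fa)\psi(\fa)\N\fa^{-1/2},
\qquad|c(\fa)|\le1. \]

\begin{lemma}\label{mean}
Let $P$ have length $\ell\ge1$, and let $1\le T\le T_1$. If $\rho$ is smooth and
supported in a box $\{X_v/2\le|y_v|\le2X_v\text{ for all }v\}$, then
\begin{equation}\label{mv1}
\int_{\Psi(\fm)}|\widehat\rho(\psi)P(\psi)|^2d\psi\ll(\ell m_3)^\eps\,m_1m_2\,
\|\rho\|_2^2\Big(1+\frac\ell{m_1^2}\Big).
\end{equation}
Moreover
\begin{equation}\label{mv2}
\int_{\substack{\psi\in\Psi(\fm)\\|\tau|\le T_1,\ |\tau(1)|\le T}}|P(\psi)|^2d\psi
\ll(\ell m_3)^\eps\,m_1m_2\Big(TT_1^2+\frac\ell{m_1^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho\in C_c^\infty(E_\infty^\times)$ be such that every quotient $\alpha$ of two
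points of its support satisfies
\begin{equation}\label{near}
|\alpha-1|\ll1/T,\qquad\operatorname{dist}(\alpha,\R)\ll1/T_1.
\end{equation}
We show that \eqref{mv1} then holds with $\ell/(m_1^2TT_1^2)$ in place of $\ell/m_1^2$.
The case $T=T_1=1$ is \eqref{mv1} itself. For \eqref{mv2}, take $\rho\ge0$ of integral
$1$, supported on
\[ \{e^{t+u}:t\in\R,\ u\in E_\infty,\ |t|\le1/4T,\ |u|\le1/4T_1\}, \]
with $\|\rho\|_2^2\ll TT_1^2$. Then $|\widehat\rho|\ge1/2$ on the domain of integration.

Let $U\subset\widehat\cO^\times$ be the group of units congruent to a rational integer
modulo $\fm$. Then $\Psi(\fm)$ is the annihilator of $U$, and
$\vol(U)^{-1}=\varphi(\fm)/\varphi(m_3)\ll m_1m_2m_3^\eps$. Choose a finite idele $y_\fa$
generating $\fa$ and equal to $1$ at the primes dividing $\fm$. The function
\[ \Xi(y)=\vol(U)^{-1}\rho(y_\infty)\sum_\fa c(\fa)\N\fa^{-1/2}\,
\mathbf 1_{y_\fa U}(y_{\rm fin}) \]
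has transform $\widehat\rho\,P\,\mathbf 1_{\Psi(\fm)}$. By Plancherel's formula on
$\A^\times/E^\times$, our integral is
\[ \sum_{\alpha\in E^\times}\int_{\A^\times}\Xi(\alpha y)\overline{\Xi(y)}\,d^\times y
\ll\vol(U)^{-1}\|\rho\|_2^2\sum_{(\fa,\alpha)}\frac1{\N\fa}. \]
Here $\N\fa\le\ell$, the ideal $\alpha\fa$ is integral, $\alpha$ satisfies \eqref{near},
and $\alpha$ is congruent to some $t\in\Z$ at the primes dividing $\fm$, modulo $\fm$.

Consider the pairs with $\N\fa\asymp A^3$. Minkowski's theorem gives a non-zero
$\nu\in\fa$ with $|\nu|\ll A$. Then $\alpha\nu\in\cO$ and
$\alpha\nu\equiv t\nu\pmod\fm$. Let $n$ and $n+b$ in $\Z^3$ be the coordinates of $I\nu$
and $I\alpha\nu$ in the basis $1,\omega,\omega^2$. We have
\[ |n|\ll A,\qquad|b|\ll A/T,\qquad|n\wedge b|\ll A^2/T_1,\qquad m_1\mid n\wedge b. \]
The pair $(n,b)$ determines $\alpha$, and leaves $O(A^\eps)$ choices for the divisor
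$\fa$ of $\nu$. The number of pairs with $n\wedge b=0$ is
$\ll\sum(A/|n_0|)^2\ll A^3$, the sum being over primitive $|n_0|\ll A$. By Lemma
\ref{wedge} there are $\ll A^{6+\eps}/(m_1^2TT_1^2)$ others. Divide by $A^3$ and sum over
dyadic $A$.
\end{proof}

\section{Reduction of the problem}

\subsection{From integers to ideals}

If the ideal $\fn$ is integral and prime to $D$, put
\[ \lambda(\fn)=\sum_{\fa_0\fa_1\fa_2=\fn}\chi(\N\fa_1)\chi^2(\N\fa_2). \]
For all other fractional ideals put $\lambda(\fn)=0$. We write $\fn_p$ for the part of
$\fn$ above $p$.

\begin{lemma}\label{ideals}
There is a function $h(\fh)=\prod_ph_p(\fh_p)\ll\N\fh^\eps$ on integral ideals such that
\begin{equation}\label{local}
r_3(p^{v_p(F(x))})=(h_p*\lambda)((\nu_x)_p)\qquad(x\in\Z_p^2,\ F(x)\ne0).
\end{equation}
If $h(\fh)\ne0$, then $\fh=d\fe$, where $d$ is the product of the primes $p\nmid D$
dividing $\N\fh$, and $\fe$ is an integral ideal dividing $(dD)^\infty$.
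\end{lemma}

\begin{proof}
If $p\mid D$ or $p\mid\fn_p$, let $g_p(\fn_p)=r_3(\N\fn_p/p^{2v_p(a)})$, read as $0$ if the
argument is not an integer. Otherwise let $g_p(\fn_p)=\lambda(\fn_p)$. Define $h_p$ by
$g_p=h_p*\lambda$. The bound for $h$ follows from the divisor bound. If $p\nmid D$ and
$p\nmid\fn_p$, then $g_p=\lambda$ on all divisors of $\fn_p$. Hence $h_p(\fn_p)=0$ unless
$\fn_p=\cO$, which proves the last claim.

The identity \eqref{local} is clear if $p\mid D$ or $p\mid x$. In the remaining case
$\cO\otimes\Z_p=\Z_p[\omega]$, and its quotient by $\nu_x$ is a quotient of $\Z_p$. So
$(\nu_x)_p$ is a power of a prime of norm $p$, and $\lambda((\nu_x)_p)=r_3(\N(\nu_x)_p)$.
\end{proof}

Put $S_\fe(w)=\sum_{x\ne0}\lambda(\nu_x\fe^{-1})w(x)$ and $w_d(x)=w(dx)$. When $(d,D)=1$
we have $d\mid\nu_x$ if and only if $d\mid x$. Therefore
\begin{equation}\label{conv}
\sum_xr_3(F(x))w(x)=\sum_\fh h(\fh)S_\fh(w),\qquad S_{d\fe}(w)=S_\fe(w_d).
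\end{equation}

\subsection{Detecting the plane}\label{delta}

Fix an integral ideal $\fe$ and a weight $w\in\mathcal W(X,Y,M)$ that vanishes for
$|x|<X/4$, with $Y\ge4$. Put
\[ T=X/Y,\qquad Q=Y^{1/2}. \]
Take $\varpi(u)=c_QQ^{-1}\varpi_0(u/Q)$, where $\varpi_0$ is a fixed smooth function of
integral $1$, positive on $(1,2)$ and zero elsewhere. Choose $c_Q$ so that
$\sum_q\varpi(q)=1$. Then $c_Q\asymp1$ and $c_Q=1+O(Q^{-3})$. Pairing complementary
divisors gives the identity of \cite{DFI}:
\[ \mathbf 1_{k=0}=\sum_{q\ge1,\ q\mid k}\big(\varpi(q)-\varpi(|k|/q)\big)\qquad(k\in\Z). \]
Fix a smooth $V_0$ supported in $[-1,1]$ with $V_0(0)=1$, and set
\[ W_q(\nu_x+k\omega^2)=w(x)V_0(k/Y)\big(\varpi(q)-\varpi(|k|/q)\big). \]
This vanishes for $q>2Q$. Since $q\mathbf 1_{q\mid k}=\sum_{r\mid q}c_r(k)$, where $c_r$
is the Ramanujan sum,
\begin{equation}\label{expand}
S_\fe(w)=\sum_{q\le2Q}\frac1q\sum_{r\mid q}\Sigma_r(W_q),\qquad
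\Sigma_r(W):=\sum_{0\ne\nu\in\Gamma}c_r(k(\nu))\lambda(\nu\fe^{-1})W(\nu).
\end{equation}
The support of $W_q$ lies in $|y|\asymp X$ and $|k|\le2qQ$. It is covered by
$O(MQ^2/q^2)$ balls of radius $qQ$. With the Euler operator
$\mathcal E=y\cdot\nabla=x\cdot\nabla_x+k\partial_k$, we have
\begin{equation}\label{Wq}
\partial^jW_q\ll_jQ^{-1}(qQ)^{-j},\qquad\mathcal E^jW_q\ll_jQ^{-1}T^j.
\end{equation}

\subsection{Expansion in characters}

On finite adeles let $\Theta_r(y)=\mathbf 1_{\widehat\Gamma}(y)\,c_r(k(y))$, where
$\widehat\Gamma=\Gamma\otimes\widehat\Z$. On $\A^\times$ let
\[ \Phi(y)=W(y_\infty)\,\Theta_r(y_{\rm fin})\,\lambda((y)\fe^{-1}), \]
where $W$ is smooth and supported in $|y|\ll X$. The restriction of $\Phi$ to $\A^1$ has
compact support, on which $\N(y)\ll X^3$ and $X^{-2}\ll|y_v|\ll X$. The Fourier series of
$\sum_{\nu\in E^\times}\Phi(\nu y)$ on $\A^1/E^\times$ gives
\begin{equation}\label{fourier}
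\Sigma_r(W)=\sum_{\psi\in(\A^1/E^\times)^\wedge}\frac1\kappa\int_{\A^1}\Phi\psi.
\end{equation}
By Mellin inversion, the term $\psi$ equals
$\frac1{2\pi i\kappa}\int_{(2)}\int_{\A^\times}\Phi(y)\psi(y)\|y\|^sd^\times y\,ds$.
The finite part of the inner integral involves
\[ \gamma_r(\fn,\psi):=\int_{(y)=\fn}\Theta_r(y)\psi(y)\,d^\times y, \]
an integral over finite ideles. Put $R=rD\,\N\fe$. If the conductor of $\psi$ divides
$R^\infty$, and $\fn$ is integral and prime to $R$, then
$\gamma_r(\fd\fn,\psi)=\gamma_r(\fd,\psi)\psi(\fn)$.

\begin{lemma}\label{gauss}
Let $\psi$ have conductor $\fm$ and let $\fd$ be integral. Then $\gamma_r(\fd,\psi)=0$
unless $\fm\mid Ir$ and $\psi\in\Psi(\fm)$. For $0\le\mu\le1$,
\[ \gamma_r(\fd,\psi)\ll r^{1-3\mu+\eps}\,\N\fm^{\mu-1/2}\,\N\fd^\mu. \]
\end{lemma}

\begin{proof}
The function $\Theta_r$ is invariant under $\widehat\Z^\times$ and periodic modulo $Ir$,
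which gives the first claim. On $\widehat\cO$ it equals $I^{-1}\sum\beta$. The sum is over
the $I\varphi(r)$ additive characters $\beta$ whose restriction to $\Gamma$ is
$e^{2\pi ibk/r}$ with $(b,r)=1$.

Let $\mathfrak q$ be the largest ideal in the kernel of such a $\beta$, so that
$\mathfrak q\mid Ir$. For $\alpha\in\mathfrak q$ write $I\alpha=c_0+c_1\omega+c_2\omega^2$.
The elements $I\alpha\omega^i$ lie in $\Gamma\cap\mathfrak q$, so
$r\mid k(I\alpha\omega^i)$. Taking $i=0,1,2$ shows in turn that $r$ divides $c_2$, $c_1$
and $c_0$. Hence $\N\mathfrak q\ge(r/I)^3$.

If $y_0$ generates $\fd$, then $u\mapsto\beta(y_0u)$ has conductor
$\mathfrak c=\mathfrak q/(\mathfrak q,\fd)$. The Gauss integral
$\int_{\widehat\cO^\times}\beta(y_0u)\psi(u)\,d^\times u$ vanishes unless
$\fm\mid\mathfrak c$, and has modulus at most $\N\fm^{1/2}/\varphi(\mathfrak c)$. We conclude
from $\N\mathfrak c\ge\N\fm^{1-\mu}(\N\mathfrak q/\N\fd)^\mu$.
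\end{proof}

Let $\chi_E=\chi\circ N_{E/\Q}$ and $\mathcal X=\{1,\chi_E,\chi_E^2\}$. This set has three
elements if $F$ is irreducible over $\K$, and one otherwise. Its elements are trivial at
infinity. A character is \emph{exceptional} if it agrees with one of them on $\A^1$.
Split \eqref{fourier} accordingly as $\Sigma_r^{\rm ex}(W)+\Sigma_r^*(W)$. Then
\begin{equation}\label{ex}
\Sigma_r^{\rm ex}(W)=\sum_{\psi\in\mathcal X}\frac1{2\pi i\kappa}\int_{(2)}
\widetilde W(s)\mathcal D_{r,\psi}(s)\,ds,
\end{equation}
where
\[ \widetilde W(s)=\int W(y)\,\N y^{s-1}dy,\qquad
\mathcal D_{r,\psi}(s)=\sum_\fn\frac{\lambda(\fn\fe^{-1})\gamma_r(\fn,\psi)}{\N\fn^s}. \]
Put $\cL(s)=\prod_{j=0}^2L(s,\chi_E^j)$. Let $\cL_p$ and $\zeta_{E,p}$ be the Euler factors
of $\cL$ and $\zeta_E$ above $p$. Write $\psi_p$ and $\|\cdot\|_p$ for the products of the
local components above $p$.

\begin{lemma}\label{series}
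Let $\psi\in\mathcal X$. The quotient $\mathcal D_{r,\psi}/\cL$ is holomorphic in
$\Re s>0$. For $1/2\le\Re s\le2$ and $0\le\mu\le\min(1,\Re s-\eps)$,
\begin{equation}\label{Dbound}
\mathcal D_{r,\psi}(s)/\cL(s)\ll(r\N\fe)^\eps\,r^{1-3\mu}\,\N\fe^{\mu-\Re s}.
\end{equation}
For $|s-1|\le1/100$, the series
$\fS_{\fe,\psi}(s):=I\kappa^{-1}\sum_{r\ge1}\mathcal D_{r,\psi}(s)$ is
$\ll\N\fe^{-1/5}|\cL(s)|$, and
\begin{equation}\label{euler}
\fS_{\fe,\psi}(s)=\frac{\cL(s)}\kappa\prod_p\frac{\zeta_{E,p}(1)}{\cL_p(s)}
\int_{\Z_p^2}\lambda((\nu_x)_p\fe_p^{-1})\,\psi_p(\nu_x)\,\|\nu_x\|_p^{s-1}dx.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[ \frac{\mathcal D_{r,\psi}(s)}{\cL(s)}=\prod_{p\mid R}\cL_p(s)^{-1}
\sum_{\fe\mid\fd\mid R^\infty}\frac{\lambda(\fd\fe^{-1})\gamma_r(\fd,\psi)}{\N\fd^s}. \]
The conductor of $\psi$ divides $f$, so Lemma \ref{gauss} gives the holomorphy and
\eqref{Dbound}. The choice $\mu=3/4$ gives absolute convergence of the sum over $r$ and
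the bound for $\fS_{\fe,\psi}$.

On $\Gamma\otimes\Z_p$ we have $d^\times y=\zeta_{E,p}(1)|I|_p\,dx\,dk/\|y\|_p$. Thus
$\mathcal D_{r,\psi}/\cL$ is the product over $p$ of
\[ |I|_p\frac{\zeta_{E,p}(1)}{\cL_p(s)}\int_{\Z_p}c_{p^{v_p(r)}}(k)\,G_p(k)\,dk, \]
where $G_p(k)$ is the integral in \eqref{euler} with $\nu_x+k\omega^2$ in place of
$\nu_x$. The factors with $p\nmid R$ equal $1$. Now
$\sum_{j\le J}c_{p^j}(k)=p^J\mathbf 1_{p^J\mid k}$, and $G_p$ is continuous by
\S\ref{field}. Summing over $r$ therefore replaces each integral over $k$ by $G_p(0)$.
Finally, $\prod_p|I|_p=1/I$.
\end{proof}

Put $\fS_\fe=\sum_{\psi\in\mathcal X}\fS_{\fe,\psi}$ and
\[ \mathcal M_\fe(w)=\Res_{s=1}\ \fS_\fe(s)\int_{\R^2}w(x)\,\N\nu_x^{s-1}dx. \]
Since $\psi_p(d)=1$ for rational $d$, the substitution $x\mapsto dx$ in \eqref{euler}
gives, for $(d,D)=1$,
\begin{equation}\label{scale}
\fS_{d\fe,\psi}(s)=d^{1-3s}\fS_{\fe,\psi}(s),\qquad
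\mathcal M_{d\fe}(w)=\mathcal M_\fe(w_d).
\end{equation}

\begin{prop}\label{main}
Under the assumptions of \S\ref{delta},
\[ S_\fe(w)-\mathcal M_\fe(w)\lesssim
M^{1/2}\big(X^{7/4}T^{1/4}+X^{3/2}T^{3/2}\big)+XT^{15/4}. \]
\end{prop}

\section{Proof of Proposition \ref{main} and of the theorems}

\subsection{The non-exceptional characters}

\begin{lemma}\label{key}
Let $1\le T\le T_1\ll X$, $r\ll X$ and $M_1\ge1$. Let $W$ be smooth, supported in
$|y|\ll X$ and in a union of $M_1$ balls of radius $O(X/T_1)$. Suppose that
$\partial^jW\ll_j(T_1/X)^j$ and $\mathcal E^jW\ll_jT^j$ for all $j\ge0$. Then
\[ \Sigma_r^*(W)\lesssim M_1^{1/2}\Big\{X^{3/2}\Big(\frac T{T_1}\Big)^{1/2}
\big(r^{3/2}+r^{5/4}T_1^{3/4}\big)+X^{1/2}r^{7/2}T_1^{3/2}+r^4T_1^3\Big\}. \]
\end{lemma}

\begin{proof}
\emph{Step 1: partitions of unity.} The sum $\Sigma_r^*$ depends only on the restriction
of $\Phi$ to $\A^1$. In particular we may assume $\N\fe\ll X^3$. Split $W$ into the pieces
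$W'=W\prod_vV(|y_v|/X_v)$, with dyadic $X^{-2}\ll X_v\ll X$, and put
\[ T_v=1+X_vT_1/X,\qquad\mathcal T=\prod_vT_v^{n_v}\ll T_1^3. \]
Each ball meets the support of $W'$ in a set of volume
$\ll\prod\min(X_v,X/T_1)^{n_v}\ll\mathcal T^{-1}\prod X_v^{n_v}$. Hence
\begin{equation}\label{L2}
\|W'\|_2^2\ll M_1/\mathcal T,\qquad
\N y\ll\mathcal T(X/T_1)^3\ \text{ on the support of }W'.
\end{equation}
Integration by parts in the group $E_\infty^\times$ gives
\begin{equation}\label{decay}
\widehat{W'}(\psi)\ll_j\Big(1+\frac{|\tau(1)|}T+\sum_v\frac{|\tau_v|}{T_v}\Big)^{-j}.
\end{equation}
Write $(y)=\fd\fa_0\fa_1\fa_2$ with $\fd\mid R^\infty$ and each $\fa_j$ prime to $R$. Fix
$\fd$, and insert the weights $V(\N\fa_j/Z_j)$ with dyadic $Z_j$ in the definition of
$\lambda$. A piece vanishes on $\A^1$ unless
\[ Z_0Z_1Z_2\ll\Lambda:=\mathcal T(X/T_1)^3/\N\fd, \]
so there are $\lesssim1$ pieces to consider.

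Each piece has compact support in $\A^\times$, so its Mellin integral may be taken on
$\Re s=0$. By Lemma \ref{gauss} we may fix the conductor $\fm\mid Ir$, in $\lesssim1$
ways. It remains to bound
\begin{equation}\label{piece}
\int\Big|\gamma_r(\fd,\psi)\widehat{W'}(\psi)\prod_{j=0}^2\sum_{(\fa,R)=1}
(\psi\chi_E^j)(\fa)V\Big(\frac{\N\fa}{Z_j}\Big)\Big|\,d\psi
\end{equation}
over the non-exceptional $\psi\in\Psi(\fm)$ of conductor $\fm$. By \eqref{decay}, and
\eqref{mv2} with $P=1$, we may restrict to $|\tau(1)|\le TX^\eps$ and
$|\tau_v|\le T_vX^\eps$, with an error $O(1)$.

\emph{Step 2: reflection.} Remove the conditions $(\fa,R)=1$ by M\"obius inversion. This
produces $\lesssim1$ terms and only decreases the $Z_j$. Put $\cC=\N\fm\,\mathcal T$ and
$Z=Z_0Z_1Z_2\ll\Lambda$. The three characters $\psi\chi_E^j$ are non-trivial on $\A^1$,
and have analytic conductor $\lesssim\cC$. Apply Lemma \ref{reflect} to each, with
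$\Delta=X^\eps$ and $J$ large. Its remainder terms contribute $O(1)$ in total.

In the resulting sums take out the part $\fa'\mid f^\infty$ of $\fa$ by the triangle
inequality, using $\sum\N\fa'^{-1/2}\ll1$. On the other part $\psi\chi_E^j$ is the product
of $\psi$ and $\chi_E^j$. So the product in \eqref{piece} is bounded by $Z^{1/2}$ times an
average of $|P_0P_1P_2|(\psi)$, for a measure of mass $\lesssim1$ independent of $\psi$.
Here $P_j$ is a polynomial of length $\ell_j\lesssim\min(Z_j,\cC/Z_j)$, which we may
suppose is at least $1$. Number them so that $\ell_0$ is the largest. Then
\begin{equation}\label{lengths}
\ell_0\lesssim\cC^{1/2},\qquad\ell_0\ell_1\ell_2\lesssim\cC^3/Z,\qquad
\ell_1\ell_2\lesssim\cC^2/Z^{2/3}.
\end{equation}

\emph{Step 3: mean values.} Use the Cauchy--Schwarz inequality, with \eqref{mv1} for
$\widehat{W'}P_0$ and \eqref{mv2} for $P_1P_2$, whose coefficients are $\lesssim1$.
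Together with \eqref{lengths}, this gives
\begin{align*}
Z^{1/2}\int&|\widehat{W'}P_0P_1P_2|\,d\psi\lesssim\|W'\|_2\,m_1m_2Z^{1/2}
\Big(1+\frac{\ell_0^{1/2}}{m_1}\Big)\Big(T^{1/2}T_1+\frac{(\ell_1\ell_2)^{1/2}}{m_1}\Big)\\
&\lesssim\|W'\|_2\,m_1m_2\Big\{\Lambda^{1/2}T^{1/2}T_1\Big(1+\frac{\cC^{1/4}}{m_1}\Big)
+\frac{\Lambda^{1/6}\cC}{m_1}+\frac{\cC^{3/2}}{m_1^2}\Big\}.
\end{align*}
Insert \eqref{L2}. The four terms then contain $\mathcal T$ to the powers $0$, $1/4$,
$2/3$ and $1$. We may therefore replace $\mathcal T$ by $T_1^3$, that is, $\Lambda$ by
$X^3/\N\fd$ and $\cC$ by $\N\fm\,T_1^3$.

Multiply the three terms in braces by the bound of Lemma \ref{gauss}, with $\mu=1/2$,
$1/6$ and $0$ respectively. The powers of $\N\fd$ cancel, and \eqref{piece} is
\begin{multline*}
\lesssim M_1^{1/2}T_1^{-3/2}\Big\{r^{-1/2}X^{3/2}T^{1/2}T_1
\big(m_1m_2+m_2\N\fm^{1/4}T_1^{3/4}\big)\\
+r^{1/2}X^{1/2}m_2\N\fm^{2/3}T_1^3+r\,m_2^2m_3T_1^{9/2}\Big\}.
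\end{multline*}
Since $m_i\le Ir\ll r$, the lemma follows.
\end{proof}

By \eqref{Wq}, Lemma \ref{key} applies to $QW_q$ with $T_1=2TQ/q$ and
$M_1\ll MQ^2/q^2$. Its bound increases with $r$. The non-exceptional part of
\eqref{expand} is therefore
\begin{align*}
&\lesssim M^{1/2}\sum_{q\le2Q}\frac1{q^2}\Big\{\frac{X^{3/2}}{Q^{1/2}}
\big(q^2+q(TQ)^{3/4}\big)+X^{1/2}q^2(TQ)^{3/2}+q(TQ)^3\Big\}\\
&\lesssim M^{1/2}\big(X^{7/4}T^{-1/4}+X^{13/8}T^{5/8}+X^{7/4}T^{1/4}+X^{3/2}T^{3/2}\big),
\end{align*}
as $Q=(X/T)^{1/2}$. The second term is the geometric mean of the first and the fourth.
So this is acceptable in Proposition \ref{main}.

\subsection{The exceptional characters}

Since $\widetilde{\mathcal EW}(s)=-3s\widetilde W(s)$, \eqref{Wq} gives
\[ \widetilde W_q(s)\ll_jQ^{-1}X^{3\Re s}(1+|s|/T)^{-j}\qquad(1/2\le\Re s\le2). \]
Move the line in \eqref{ex} to $\Re s=1/2$. There we use \eqref{Dbound} and the convexity
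bound $\cL(s)\ll|s|^{9/4+\eps}$ \cite[Chapter 5]{IK}. The new integrals contribute
$\lesssim Q^{-1}X^{3/2}T^{13/4}=XT^{15/4}$ to \eqref{expand}. The residues contribute
\begin{equation}\label{res}
\frac1\kappa\sum_{\psi\in\mathcal X}\Res_{s=1}\sum_{r\le2Q}\mathcal D_{r,\psi}(s)
\sum_{n\ge1}\frac{\widetilde W_{rn}(s)}{rn}.
\end{equation}
We evaluate this as an integral over the circle $|s-1|=\eps$, on which $\cL(s)\ll1$. Put
\[ G(k)=V_0(k/Y)\int_{\R^2}w(x)\,\N(\nu_x+k\omega^2)^{s-1}dx. \]
This function is continuous, has compact support, and $G(0)\lesssim X^2$. Its Fourier
transform satisfies
\begin{equation}\label{Ghat}
\widehat G(t)=\frac1I\int w(x)V_0(k/Y)\,\N y^{s-1}e^{-2\pi itk(y)}dy
\lesssim X^3\min\big(1,(|t|Y)^{-2}\big).
\end{equation}
To see the decay, recall that $|y|\asymp X$ on the support. Split the integral smoothly
into parts on which some $|y_v|\gg X$, and integrate by parts twice in $E_v$. This is
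allowed because $k(y)=\operatorname{Tr}(y/g'(\omega))$, where $g$ is the minimal
polynomial of $\omega$. Hence $k$ has derivative $\gg1$ in some direction of $E_v$.

By the definition of $W_q$,
\[ \frac1I\sum_{n\ge1}\frac{\widetilde W_{rn}(s)}{rn}
=\widehat G(0)\sum_{n\ge1}\frac{\varpi(rn)}{rn}
-\int\varpi(u)\sum_{n\ne0}G(rnu)\,du. \]
Poisson summation and \eqref{Ghat} give, for $Q\le u\le2Q$,
\begin{align*}
\sum_{n\ge1}\frac{\varpi(rn)}{rn}&=\frac1r\int\frac{\varpi(t)}t\,dt+O(rQ^{-3}),\\
\sum_{n\ne0}G(rnu)&=\frac{\widehat G(0)}{ru}-G(0)+O(rX^{3+O(\eps)}Q^{-3}).
\end{align*}
The leading terms in $\widehat G(0)$ cancel. Since $\int\varpi=1+O(Q^{-3})$, we obtain
\[ \sum_{n\ge1}\frac{\widetilde W_{rn}(s)}{rn}=I\,G(0)+O(rX^{3+O(\eps)}Q^{-3}). \]
By \eqref{Dbound} with $\mu=1-2\eps$, we have
$\mathcal D_{r,\psi}(s)\ll r^{-2+7\eps}\N\fe^\eps$ on the circle. We may thus complete the
sum over $r$ in \eqref{res}, which becomes $\mathcal M_\fe(w)$ up to an error
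\[ \lesssim X^3Q^{-3}+X^2Q^{-1}\ll X^{3/2}T^{3/2}. \]
This proves Proposition \ref{main}.\qed

\subsection{Deduction of the theorems}\label{end}

By Lemmas \ref{ideals} and \ref{series} and by \eqref{scale}, we have on $|s-1|=\eps$
\begin{equation}\label{tail}
h(d\fe)\fS_{d\fe,\psi}(s)\ll d^{-2+6\eps}\N\fe^{-1/5+\eps}.
\end{equation}
This is summable over $d$ and $\fe\mid(dD)^\infty$. Define
\begin{equation}\label{PF}
\fS(s)=|a|^{2(s-1)}\sum_\fh h(\fh)\fS_\fh(s),\qquad
P_F(u)=\Res_{s=1}\ \fS(s)e^{(s-1)u}.
\end{equation}
The pole has order at most $3$. So $P_F$ is a polynomial of degree at most $2$, with
coefficients $\ll1$, and
\[ \sum_\fh h(\fh)\mathcal M_\fh(w)=\int w(x)P_F(\log|F(x)|)\,dx. \]

\begin{proof}[Proof of Theorem \ref{smooth}]
Split $w$ into the pieces $w(x)V(|x|/X')$, with dyadic $X'\ge1$, and a piece supported in
$|x|\le1$. The last contributes $O(1)$. The others lie in
$\mathcal W(2X',\min(Y,X'),O(M))$, and the claimed bound for each of them is
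$\ll M^{1/2}X^{2+\eps}Y^{-1/4}$. So we may assume that $w$ vanishes for $|x|<X/4$.

We may also assume $M\ll T^2$. If $T>X^{1/5}$, the sum and the integral are both
\[ \lesssim MY^2\ll M^{1/2}X^2T^{-1}\le M^{1/2}X^{7/4}T^{1/4}=M^{1/2}X^2Y^{-1/4}. \]

Suppose then that $T\le X^{1/5}$, and compare \eqref{conv} with
$\sum_\fh h(\fh)\mathcal M_\fh(w)$. The terms $\fh=d\fe$ with $d>Y/4$ or $\N\fe>X^{12}$
contribute $\lesssim X^2/Y$ to each. For the second sum this follows from \eqref{tail}.
For the first, $S_\fh(w)\lesssim(X/d)^2$, and $S_\fh(w)=0$ unless $\N\fh\ll X^3$.

For each remaining $d$ there are $\lesssim1$ ideals $\fe$. By \eqref{scale} we may apply
Proposition \ref{main} to $w_d\in\mathcal W(X/d,Y/d,M)$, which has the same value of $T$.
Summing over $d$, the total error is
\[ \lesssim M^{1/2}\big(X^{7/4}T^{1/4}+X^{3/2}T^{3/2}\big)+XT^{15/4}
\ll M^{1/2}X^{7/4}T^{1/4}.\qedhere \]
\end{proof}

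\begin{proof}[Proof of the estimate in Theorem \ref{sharp}]
If $H<X^{8/9}$, the sum and the integral are $\lesssim H^2\le H^{5/7}X^{8/7}$. Otherwise
let $Y=X^{8/7}H^{-2/7}\le H$. Let $w_j$ be the convolution of $\mathbf 1_{\mathcal B}$ with
a fixed smooth probability density, rescaled to the disc of radius $2^jY$. Choose $J\ge0$
with $2^JY\asymp H$.

The boundary of $\mathcal B$ has length $O(H)$. Replacing $\mathbf 1_{\mathcal B}$ by $w_0$
therefore changes the sum and the integral by $\lesssim HY$. Moreover
\[ w_0=w_J+\sum_{0\le j<J}(w_j-w_{j+1}), \]
and the term of index $j\le J$ lies in $\mathcal W(O(X),2^jY,O(H/2^jY))$. By Theorem
\ref{smooth} the total error is
$\lesssim HY+H^{1/2}X^2Y^{-3/4}\ll H^{5/7}X^{8/7}$.
\end{proof}

\begin{proof}[Proof of Remark \ref{unif}]
Fix $\K$. Theorem \ref{sharp} bounds the error by $C\|F\|^CX^{15/8}$, where $X=\sigma\xi$
and $C$ does not depend on $F$. Apply this to the square with $X=\|F\|^{8C}$ and use the
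divisor bound. This shows that the constant $P_F$ is $O(\|F\|^{\eps'})$ for every
$\eps'>0$. So for all $X\ge1$ the error is also $O((\|F\|X)^{\eps'}X^2)$. Take the
geometric mean of the two bounds, with weight $\eps/2C$ on the first, and choose $\eps'$
small.
\end{proof}

\section{Interpretation of the main term}

It remains to identify $P_F$. Let $\chi_p$ be the local components of the idele class
character of $\Q$ attached to $\chi$, with $\chi_p(p)=\chi(p)$ for $p\nmid f$. For
$\psi=\chi_E^j$ we have
\[ \psi_p(\nu_x)=\chi_p^j(a^2F(x)),\qquad\|\nu_x\|_p=|a^2F(x)|_p. \]
Insert \eqref{euler} in \eqref{PF} and sum over $\fh$ prime by prime, using \eqref{local}.
This is justified by the absolute convergence in \eqref{tail}. The product formula
removes $a$, and we obtain
\[ \fS(s)=\frac{\cL(s)}\kappa\sum_{0\le j<|\mathcal X|}\prod_p
\frac{\zeta_{E,p}(1)}{\cL_p(s)}\int_{\Z_p^2}r_3(p^{v_p(F(x))})\,\chi_p^j(F(x))\,
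|F(x)|_p^{s-1}dx. \]
With \eqref{PF}, this describes $P_F$ in all cases.

Suppose now that $F$ is irreducible over $\K$. Then $|\mathcal X|=3$, and $\cL$ has a
simple pole with residue $\kappa L(1,\chi_E)L(1,\chi_E^2)$. By the prime ideal theorem,
\[ L(1,\chi_E)L(1,\chi_E^2)=\prod_p\frac{\cL_p(1)}{\zeta_{E,p}(1)}, \]
with the primes in increasing order. Hence $P_F$ is the constant
\[ \sum_{j=0}^2\prod_p\int_{\Z_p^2}r_3(p^{v_p(F(x))})\,\chi_p^j(F(x))\,dx. \]

If $p\nmid f$, then $r_3(p^v)=0$ unless $\chi(p)^v=1$. The factor at $p$ is therefore
independent of $j$, and equals
\[ \sum_{v\ge0}(\chi*\chi^2)(p^v)\frac{\varrho_F^+(p^v)}{p^{2v}}. \]
The product of these factors is $L(1,\chi)L(1,\chi^2)\prod_{p\nmid f}K_p(F)$.

If $p\mid f$, then $r_3(p^v)=1$. Summed over $j$, the remaining factors give three times
the measure of the set of $x\in\prod_{p\mid f}\Z_p^2$ with
$\prod_{p\mid f}\chi_p(F(x))=1$. For an integer $n\ne0$ we have
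$\prod_{p\mid f}\chi_p(n)=\bar\chi(n')$, where $n'$ is the largest divisor of $n$ prime to
$f$. So this quantity is $K_f(F)$. Thus $P_F=K(F)L(1,\chi)L(1,\chi^2)$, and the proof of
Theorem \ref{sharp} is complete.

\begin{thebibliography}{9}
\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sur la conjecture de Manin pour
certaines surfaces de Ch\^atelet}, J. Inst. Math. Jussieu \textbf{12} (2013), 759--819.
\bibitem{D} S. Daniel, \emph{On the divisor-sum problem for binary forms}, J. reine
angew. Math. \textbf{507} (1999), 107--129.
\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bounds for automorphic
$L$-functions}, Invent. Math. \textbf{112} (1993), 1--8.
\bibitem{G} G. Greaves, \emph{On the divisor-sum problem for binary cubic forms}, Acta
Arith. \textbf{17} (1970), 1--28.
\bibitem{HB} D. R. Heath-Brown, \emph{Primes represented by $x^3+2y^3$}, Acta Math.
\textbf{186} (2001), 1--84.
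\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc.
Colloq. Publ. 53, 2004.
\bibitem{L} A. Lartaux, \emph{Sur le nombre d'id\'eaux dont la norme est la valeur d'une
forme binaire de degr\'e $3$}, arXiv:2102.06256.
\bibitem{LP} W. H. Leung and M. Pandey, \emph{The divisor function along sums of two
biquadrates}, arXiv:2601.11392.
\bibitem{T} J. Tate, \emph{Fourier analysis in number fields and Hecke's
zeta-functions}, in Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.),
Academic Press, 1967, 305--347.
\end{thebibliography}

\end{document}
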